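\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title[Erd\H{o}s similarity, linear recurrences and analytic maps]
{The Erd\H{o}s similarity problem for linear recurrences and analytic maps}
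\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $\eps\in(0,1)$ we construct a compact set $E\subseteq[0,1]$ of measure at least
$1-\eps$ in which every linear recurrence sequence is eventually periodic. In particular,
a single set avoids the affine copies of all geometric progressions, which answers a
question of Burgin, Goldberg, Keleti, MacMahon, and Wang. The same set avoids all their
nonconstant analytic images, and all infinite convergent orbits of $C^{1,\alpha}$ maps
whose limit is not a critical point. The last restriction is necessary: every set of
positive measure contains an image of $\{2^{-2^n}\}$ under a nonconstant entire function.
The same is true of every decreasing null sequence with
$\liminf\log a_{n+1}/\log a_n>1$. Thus the analytic Erd\H{o}s similarity problem of Burgin
and Yip has a negative answer in general. We show that the answer is positive whenever
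$\liminf a_{n+1}/a_n>0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

We write $m$ for Lebesgue measure on $\R$ and $\abs{\,\cdot\,}$ for the maximum norm on
$\R^d$. The \emph{affine copies} of $A\subseteq\R$ are the sets $x+tA$ with $x\in\R$ and
$t\ne0$.

\begin{definition}\label{def:universal}
A set $A\subseteq\R$ is \emph{universal} if each measurable set of positive measure
contains one of its affine copies. A null sequence $(a_n)$ is \emph{analytically
universal} if each measurable set of positive measure contains $\{f(a_n)\}_n$ for some
nonconstant real-analytic function $f$ on an open interval containing $0$ and all the
$a_n$.
\end{definition}

Finite sets are universal, and Erd\H{o}s proposed that no other set is \cite{Erdos}.

\begin{conjecture}[Erd\H{o}s similarity conjecture]\label{conj:erdos}
Every universal subset of $\R$ is finite.
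\end{conjecture}

Falconer \cite{Falconer} and Eigen \cite{Eigen} treated sequences with
$a_{n+1}/a_n\to1$, Bourgain \cite{Bourgain} treated sums of three infinite sets, and
Kolountzakis \cite{Kolountzakis} introduced a random construction on which much later work
rests. Certain two-fold sumsets are handled in \cite{MoraEtAl}, and supports of Rajchman
measures in \cite{Rajchman}. The survey \cite{JLM} describes the earlier history. In 2026
OpenAI proved that $\{q^n\}$ is not universal for each fixed $q\in(0,1)$
\cite{OpenAIDyadic,OpenAIGeometric}; see the exposition of Iosevich and Yavicoli \cite{IY}.
Jiang and Xi \cite{JX} extended the argument to sequences with
$\liminf a_{n+1}/a_n>0$, and to countable families of them.

In these last results the avoiding set depends on the ratio, and only affine maps are
allowed. They leave two questions open. The first was posed in \cite{BGKMW}.

\begin{question}[Burgin--Goldberg--Keleti--MacMahon--Wang]\label{q:geometric}
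Does every measurable set of positive measure contain an affine copy of $\{q^n\}$ for
some $q\in(0,1)$?
\end{question}

The second is the analytic part of \cite[Question~1.2]{BY}. Burgin and Yip answer it
positively under hypotheses that exclude all lacunary sequences.

\begin{question}[Burgin--Yip]\label{q:analytic}
Given a sequence $a_n\searrow0$, is there a set of positive measure containing no image of
it under a nonconstant real-analytic function?
\end{question}

We answer both questions. Our avoiding sets have the uniform form used in \cite{Rajchman}.

\begin{definition}\label{def:large}
For $\eps\in(0,1)$, a measurable set $E\subseteq\R$ is \emph{$(1-\eps)$-large} if it has
measure at least $1-\eps$ in each interval of length $1$.
\end{definition}

A \emph{linear recurrence sequence} is a real sequence satisfying
$u_{n+d}=\sum_{i<d}c_iu_{n+i}$ for some order $d$ and some real constants $c_i$. The
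sequences $x+tq^n$ are examples of order two.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a closed, $1$-periodic, nowhere dense,
$(1-\eps)$-large set $E\subseteq\R$ with the following properties.
\begin{enumerate}
\item Every bounded linear recurrence sequence with all terms in $E$ is eventually
periodic.
\item For every $q\in(0,1)$ and every nonconstant real-analytic function $f$ defined near
$0$, the set $\{n:f(q^n)\notin E\}$ contains arbitrarily long intervals of integers.
\item Let $F$ be of class $C^{1,\alpha}$ near $x\in\R$ for some $\alpha>0$, and suppose
that $F'(x)\ne0$. Every orbit $y_{n+1}=F(y_n)$ which lies in $E$ and converges to $x$ is
eventually constant.
\end{enumerate}
\end{theorem}

Restricting to $[0,1]$ gives a negative answer to Question~\ref{q:geometric}.

\begin{corollary}\label{cor:compact}
For every $\eps\in(0,1)$ there is a compact set $E\subseteq[0,1]$ with $m(E)\ge1-\eps$
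which contains no linear recurrence sequence taking infinitely many values. It also
contains no set $\{x+tq^{n_j}:j\ge1\}$ in which $t\ne0$, $q\in(0,1)$, and $(n_j)$ is an
increasing sequence of integers with bounded gaps.
\end{corollary}

Bounded gaps cannot be replaced by density one; see Proposition~\ref{prop:density-one}.
Theorem~\ref{thm:main} is deduced from a statement about approximate orbits of linear
contractions in all dimensions.

\begin{definition}\label{def:linear}
A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,1]$ tending to zero at
zero. A sequence $(z_n)$ in $\R^d\setminus\{0\}$ is \emph{$\omega$-linear} if $z_n\to0$ and
\[
z_{n+1}=Tz_n+O\bigl(\omega(\abs{z_n})\abs{z_n}\bigr)
\]
for an invertible real matrix $T$ whose eigenvalues all have absolute value less than $1$.
The matrix and the implied constant may depend on the sequence.
\end{definition}

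\begin{theorem}\label{thm:general}
Let $\omega$ be a modulus and let $\eps\in(0,1)$. There is a closed, $1$-periodic, nowhere
dense, $(1-\eps)$-large set $E\subseteq\R$ such that, for every $d\ge1$, every $x\in\R^d$,
and every $\omega$-linear sequence $(z_n)$ in $\R^d$, the set
\[
\{n:x+z_n\notin E^d\}
\]
is infinite. When $d=1$, it contains arbitrarily long intervals of integers.
\end{theorem}

The modulus is arbitrary, but the theorem fails if the error is only assumed to be
$o(\abs{z_n})$; see Remark~\ref{rem:modulus}.

We turn to Question~\ref{q:analytic}. Its answer depends on the rate of decay.

\begin{theorem}\label{thm:ratio}
Let $(a_n)$ be a positive null sequence with $\liminf a_{n+1}/a_n>0$, and let
$\eps\in(0,1)$. There is a closed, $1$-periodic, $(1-\eps)$-large set $E$ such that, for
every nonconstant real-analytic $f$ defined near $0$, we have $f(a_n)\notin E$ for
infinitely many $n$.
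\end{theorem}

\begin{theorem}\label{thm:entire}
Let $(a_n)$ be a strictly decreasing positive null sequence with
\[
\liminf_{n\to\infty}\frac{\log a_{n+1}}{\log a_n}>1.
\]
Then $(a_n)$ is analytically universal. More precisely, for every measurable
$E\subseteq\R$ with $m(E)>0$ there is an entire function $f$, real on $\R$, such that
$f'>0$ on $[0,a_1]$, such that $f(a_n)\in E$ for all $n$, and such that
\[
\max_{\abs z\le R}\abs{f(z)}\le R^{O(\log\log R)}\qquad\text{as }R\to\infty.
\]
\end{theorem}

The closest earlier embedding theorem is that of Feng, Lai, and Xiong \cite{FLX}, who
place every lacunary sequence in every set of positive measure by a bi-Lipschitz map.
Theorem~\ref{thm:main}(2) shows that their maps cannot be made analytic in general, and
Theorem~\ref{thm:entire} shows that they can for sequences of doubly exponential decay.
Together, our results identify which orbits of analytic maps can be avoided.

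\begin{corollary}\label{cor:dichotomy}
Consider the infinite orbits of real-analytic maps of an interval which converge to a fixed
point in that interval. One set of positive measure avoids all those for which the
derivative at the fixed point is nonzero. In contrast, for each $D\ge2$, every set of
positive measure contains such an orbit converging to a superattracting fixed point of
local degree $D$.
\end{corollary}

We do not settle Conjecture~\ref{conj:erdos}. In particular, we do not decide whether
$\{2^{-2^n}\}$ is universal, or whether $f$ in Theorem~\ref{thm:entire} can be a
polynomial. Nor do we decide whether $\{2^{-n^2}\}$ is analytically universal.

Here is how the proofs go. The avoiding sets are built with the random tree of
\cite{OpenAIGeometric}, which is the essential tool on that side. The result for a fixed
ratio cannot simply be applied to finitely many nearby ratios, since the number of ratios
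needed grows as the removed measure shrinks. We instead attach the vertices of the tree to
ranges of \emph{scales}, and let the indices which fall in those ranges depend on the
sequence. A whole polynomial family is then handled by one union bound, using Warren's
estimate for sign patterns. This extends the counts of scales and of hyperplane cells in
\cite{Kolountzakis,BY}. Testing several consecutive terms at once produces long runs of
omitted terms. Compactness then makes the resulting open set effective against small
perturbations of finitely many terms, so a sufficiently small dilate of it blocks every
sequence which is asymptotic to the family at a prescribed rate.

For Theorem~\ref{thm:entire} we move the points into $E$ one at a time by Newton
interpolation. As in \cite{FLX}, each point moves to a nearby point of $E$. The difficulty
is that each correction displaces all later points. We let the corrections vanish to high
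order at the origin, and choose their targets from finitely many digits of the base point.
The position of each later point then has bounded density, and the probabilities of
failure can be summed.

Section~\ref{sec:blockers} constructs the blockers. Section~\ref{sec:multiscale} combines
their dilates and proves Theorems~\ref{thm:general} and~\ref{thm:ratio}.
Section~\ref{sec:recurrences} proves Theorem~\ref{thm:main} and shows that two of the
hypotheses are needed. Section~\ref{sec:entire} proves Theorem~\ref{thm:entire} and
Corollary~\ref{cor:dichotomy}.

\section{Polynomial families and robust blockers}\label{sec:blockers}

For a measurable $1$-periodic set $H$, put $\dens H=m(H\cap[0,1))$.

\subsection{Spread families}

\begin{definition}\label{def:spread}
A \emph{polynomial family} consists of a compact set $\Theta\subseteq\R^s$, where $s\ge1$,
and real polynomials $u_0,u_1,\dots$ on $\R^s$ such that $\deg u_n\le n+1$ and
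$u_n(\theta)\to0$ for every $\theta\in\Theta$.

Let $K\ge1$. The family is \emph{$K$-spread} if there are integers $b\ge2$, $j_0\ge2$, and
$C\ge1$ with the following property. For each $\theta\in\Theta$ and each integer
$j\ge j_0$ there is an index $n=n(\theta,j)\le Cj$ for which the $K+1$ numbers
\[
0,\ u_n(\theta),\ \dots,\ u_{n+K-1}(\theta)
\]
lie in $[-b^{-j},b^{-j}]$ and have mutual distances at least $2b^{-j-1}$.
\end{definition}

No regularity of $n(\theta,j)$ in $\theta$ is assumed.

\begin{proposition}[Robust blocker]\label{prop:blocker}
Given a $K$-spread polynomial family and $\eta\in(0,1)$, there are an open $1$-periodic set
$H$ with $\dens H\le\eta$, an integer $N$, and a number $\delta>0$ with the following
property. For every $x\in\R$ and $\theta\in\Theta$ there is $n\ge0$ with $n+K\le N$ and
\[
[x+u_{n+k}(\theta)-\delta,\ x+u_{n+k}(\theta)+\delta]\subseteq H
\qquad\text{for all }0\le k<K.
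\]
\end{proposition}

We need one external estimate.

\begin{lemma}\label{lem:warren}
Let $P_1,\dots,P_J$ be real polynomials on $\R^s$ of degree at most $\Delta$, where
$\Delta\ge1$. As $\theta$ ranges over $\R^s$, the vector
$(\mathbf 1_{\{P_i(\theta)\ge0\}})_{i\le J}$ takes at most $(4e\Delta J)^s$ values.
\end{lemma}

\begin{proof}
The claim is trivial if $J<s$. For $J\ge s$, Warren's theorem \cite[Theorem~3]{Warren}
states that such polynomials realize at most $(4e\Delta J/s)^s$ sign vectors with no zero
entry. Choose one point for each value of our vector, and apply Warren's theorem to the
polynomials $P_i+\tau$, with $\tau>0$ so small that no negative value at a chosen point
becomes nonnegative.
\end{proof}

\subsection{A random tree of periodic cells}

The tree, its ordering, and the two kinds of random tables below are adapted from
\cite{OpenAIGeometric}; compare \cite{IY,JX}. Put $p=\eta/6$. Choose positive integers $M$,
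$h$, and $g$, in this order, so that
\begin{equation}\label{eq:parameters}
(p/2)^KM\ge2s\log b+1,
\qquad
(1-2^{-M})^h\le p,
\qquad
2(M+\dots+M^h)\,b^{-g}\le p.
\end{equation}
A further integer $r_0\ge1$ will be taken large.

The vertices of the tree are the words of length at most $h$ in the letters $1,\dots,M$.
The root is the empty word, and the children of a word are its one-letter extensions. A
word of length $h-\nu$ has height $\nu$, so the leaves have height $0$. Order the nonempty
words lexicographically, with each word preceding its extensions. Define
\[
\sigma_0=r_0,
\qquad
r_\nu=M(g+\sigma_{\nu-1}),
\qquad
\sigma_\nu=2r_\nu
\qquad(1\le\nu<h).
\]
To each nonempty word $Q$ of height $\nu$ assign integers $\alpha_Q$ and
$\ell_Q=\alpha_Q+r_\nu$. The first word has $\alpha_Q=j_0$, and if $Q'$ immediately
precedes $Q$, then $\alpha_Q=\ell_{Q'}+g$. Let $\ell_Q^*$ be the largest value of $\ell_R$
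as $R$ ranges over $Q$ and its descendants. The descendants of $Q$ come directly after $Q$
in the order, so induction on the height gives
\begin{equation}\label{eq:span}
\ell_Q^*-\alpha_Q=\sigma_\nu\le2r_\nu.
\end{equation}
Note that $r_\nu\ge r_0$. Put
\[
N_0=K+C\max_Q\ell_Q.
\]
Since $M$, $h$, and $g$ are fixed, $N_0=O(r_0)$.

A \emph{cell of level $\ell$} is a set $[ib^{-\ell},(i+1)b^{-\ell})+\Z$ with $i\in\Z$. For
each nonempty word $Q$, let $S_Q$ and $Y_Q$ be random functions $\R\to\{0,1\}$ which are
constant on the cells of level $\ell_Q$. On each cell, $S_Q$ equals $1$ with probability
$1/2$ and $Y_Q$ equals $1$ with probability $p$. All these finitely many values are
independent.

The \emph{route} of $y\in\R$ starts at the root. From any vertex it moves to the first
child $Q$ with $S_Q(y)=1$, and it ends when there is no such child. A route started at
another vertex is defined in the same way. Let $B$ be the set of $y$ whose route from the
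root ends at a nonempty word $R$ with $Y_R(y)=1$. This set is a union of cells.
Conditioning on the functions $S_Q$ shows that $\PP(y\in B)\le p$ for every $y$, so
\begin{equation}\label{eq:mean-density}
\EE\dens B\le p.
\end{equation}

Call $x$ \emph{stable} if
\[
\dist(x,b^{-\ell_{Q'}}\Z)>b^{-\alpha_Q}
\]
whenever $Q'$ immediately precedes $Q$. By \eqref{eq:parameters}, the points which are not
stable form a periodic set of density at most $p$.

Say that $y$ \emph{passes at $Q$} if $S_Q(y)=1$ and $Y_R(y)=1$, where $R$ is the end of
the route of $y$ started at $Q$.

\begin{lemma}\label{lem:pass}
Let $x$ be stable, suppose that its route ends at a vertex $P$ which is not a leaf, and
let $Q$ be a child of $P$. If $\abs{y-x}\le b^{-\alpha_Q}$ and $y$ passes at $Q$, then the
whole cell of level $\ell_Q^*$ containing $y$ lies in $B$.
\end{lemma}

\begin{proof}
The levels increase along the order and the cells are nested. By stability, $x$ and $y$
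therefore lie in the same cell of level $\ell_{Q''}$ for every $Q''$ preceding $Q$. The
nonempty prefixes of $P$, their earlier siblings, and the earlier siblings of $Q$ all
precede $Q$. Hence the route of $y$ reaches $P$ and rejects the earlier siblings of $Q$,
exactly as that of $x$ does. Since $y$ passes at $Q$, the route enters $Q$, and $y\in B$.
Every function consulted in reaching this conclusion is constant on cells of level
$\ell_Q^*$.
\end{proof}

\subsection{Blocking the whole family}

Say that a set $V$ \emph{covers} $x$ if, for every $\theta\in\Theta$, there is $n\ge0$ with
$n+K\le N_0$ such that $x+u_{n+k}(\theta)\in V$ for all $0\le k<K$.

\begin{lemma}\label{lem:cover}
If $r_0$ is sufficiently large, then for every stable $x$,
\[
\PP(B\text{ does not cover }x)\le2p.
\]
\end{lemma}

\begin{proof}
The route of $x$ reaches a leaf with probability $(1-2^{-M})^h\le p$. Condition on all the
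values $S_Q(x)$, and suppose that they make the route end at a vertex $P$ which is not a
leaf. Let $Q_1,\dots,Q_M$ be its children, and let $r\ge r_0$ be the common value of
$\ell_{Q_i}-\alpha_{Q_i}$. It suffices to bound the conditional probability of failure by
$p$.

First fix $\theta\in\Theta$. For $1\le i\le M$ and $\alpha_{Q_i}\le j<\ell_{Q_i}$, consider
the group of $K$ points
\begin{equation}\label{eq:group}
x+u_{n(\theta,j)+k}(\theta),\qquad0\le k<K.
\end{equation}
There are $Mr$ groups. Call a group \emph{successful} if all its points pass at $Q_i$.

Fix $i$. By Definition~\ref{def:spread}, the $Kr$ points belonging to $i$, together with
$x$, have mutual distances between $b^{-\ell_{Q_i}}$ and $1/2$. Indeed, a point from group
$j$ is at distance at least $2b^{-j-1}$ from $x$, while points from later groups are within
$b^{-j-1}$ of $x$. These points therefore occupy distinct cells at every level
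$\ell\ge\ell_{Q_i}$. It follows that the $MKr$ relevant values of $S_{Q_1},\dots,S_{Q_M}$
are independent and fair under our conditioning.

Now condition on all the functions $S_Q$. This determines which value of which function
$Y_R$ is read by each point. No value is read twice. Different $i$ lead to disjoint
subtrees, and two points with the same $i$ and the same $R$ lie in different cells, because
$\ell_R\ge\ell_{Q_i}$. So the values read are independent with mean $p$, whatever the
functions $S_Q$ are. Thus the points pass independently, each with probability $p/2$, and
\begin{equation}\label{eq:one-theta}
\PP(\text{no group is successful}\mid(S_Q(x))_Q)\le\exp\bigl(-(p/2)^KMr\bigr).
\end{equation}

Next we reduce $\Theta$ to a finite set. Let $\Gamma_i$ be the set of points of
$b^{-\ell^*_{Q_i}}\Z$ within distance $2b^{-\alpha_{Q_i}}$ of $x$. By \eqref{eq:span},
$\#\Gamma_i\le5b^{2r}$. Declare two parameters equivalent if they satisfy the same
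inequalities among
\[
x+u_n(\theta)-\gamma\ge0,
\qquad0\le n\le N_0,\quad\gamma\in\Gamma_1\cup\dots\cup\Gamma_M.
\]
By Lemma~\ref{lem:warren}, the number of classes is at most
\[
\bigl(20eM(N_0+1)^2b^{2r}\bigr)^s.
\]
Choose a representative in $\Theta$ for each class. This choice depends only on $x$ and
$P$.

Suppose that $\theta$ is equivalent to a representative $\theta'$ which has a successful
group, with indices $i$ and $j$, and put $n=n(\theta',j)$. Then $n+K\le N_0$. Each point
$x+u_{n+k}(\theta')$ of the group is within $b^{-\alpha_{Q_i}}$ of $x$. Hence both
endpoints of the interval of level $\ell^*_{Q_i}$ containing it belong to $\Gamma_i$, and
$x+u_{n+k}(\theta)$ lies in the same interval. By Lemma~\ref{lem:pass},
$x+u_{n+k}(\theta)\in B$ for all $0\le k<K$.

So $B$ covers $x$ if every representative has a successful group. By
\eqref{eq:one-theta} and \eqref{eq:parameters}, this fails with conditional probability at
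most
\[
\bigl(20eM(N_0+1)^2\bigr)^s\,b^{2rs}\exp\bigl(-(p/2)^KMr\bigr)
\le\bigl(20eM(N_0+1)^2\bigr)^se^{-r_0}.
\]
Since $N_0=O(r_0)$, the right side is at most $p$ for large $r_0$.
\end{proof}

It remains to deal with the exceptional base points. The device of surrounding them by an
open set is standard; see \cite{IY} for its history.

\begin{proof}[Proof of Proposition~\ref{prop:blocker}]
For each outcome, choose an open periodic set $B^+\supseteq B$ with
$\dens B^+\le\dens B+p$, and let $X$ be the set of points not covered by $B^+$. The pairs
$(x,\theta)$ which witness a failure to cover form a closed subset of $\R\times\Theta$.
Since $\Theta$ is compact, $X$ is closed. It is also periodic.

By Lemma~\ref{lem:cover} and the bound on unstable points, $\EE\dens X\le3p$. In view of
\eqref{eq:mean-density}, some outcome has $\dens B^++\dens X\le5p$. Fix it, choose an open
periodic set $U\supseteq X$ with $\dens U\le\dens X+p$, and put $H=B^+\cup U$. Then
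$\dens H\le6p=\eta$.

For every $(x,\theta)$, some $K$ consecutive points $x+u_n(\theta)$ lie in $H$. If
$x\notin X$, this holds because $B^+$ covers $x$. If $x\in X$, it holds because
$x+u_n(\theta)\to x\in U$. Therefore the continuous functions
\[
(x,\theta)\longmapsto
\max_{0\le n\le N-K}\ \min_{0\le k<K}\dist\bigl(x+u_{n+k}(\theta),\R\setminus H\bigr)
\]
increase with $N$ and are eventually positive at each point. By compactness of
$[0,1]\times\Theta$ and periodicity, one of them is everywhere greater than some
$\delta>0$.
\end{proof}

\section{Multiscale blocking and large avoiding sets}\label{sec:multiscale}

\subsection{Compact families of recurrences}

For integers $d\ge1$ and $L\ge2$, let $\Theta_{d,L}$ be the set of
$\theta=(c,v)\in\R^d\times\R^d$ such that $1/L\le\abs v\le L$ and every root of
\[
\lambda^d-\sum_{i<d}c_i\lambda^i
\]
has absolute value in $[1/L,1-1/L]$. This set is compact. Define $u_n(\theta)$ by
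\[
(u_0,\dots,u_{d-1})=v,
\qquad
u_{n+d}=\sum_{i<d}c_iu_{n+i}.
\]
By induction, $u_n$ is a polynomial in $\theta$ of degree at most $n+1$.

\begin{lemma}\label{lem:recurrence-spread}
This is a $1$-spread polynomial family. If $d=1$, it is $K$-spread for every $K$.
\end{lemma}

\begin{proof}
Put $U_n=(u_n,\dots,u_{n+d-1})$. Then $U_n=T_c^nv$, where $T_c$ is the companion matrix. Let
$\rho=1-1/(2L)$. Compactness, together with Cauchy's formula on the circle of radius
$\rho$, gives a constant $D\ge1$ such that
\[
\lVert T_c^{-1}\rVert\le D,
\qquad
\lVert T_c^n\rVert\le D\rho^n
\qquad\text{on }\Theta_{d,L}.
\]
In particular, $u_n\to0$. Take $b\ge2D$, and choose $j_0\ge2$ with $b^{-j_0}<1/L$. For
$j\ge j_0$, let $n$ be the first index with $\abs{U_n}\le b^{-j}$. Then $1\le n=O(j)$
uniformly in $\theta$, and
\[
\abs{U_n}\ge\abs{U_{n-1}}/D>2b^{-j-1}.
\]
A largest coordinate of $U_n$ is the term required for $K=1$.

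If $d=1$, then $u_n=vc_0^n$. For the same choice of $n$ we have
$b^{-j}/L<\abs{u_n}\le b^{-j}$. The numbers $0,u_n,\dots,u_{n+K-1}$ then lie in
$[-b^{-j},b^{-j}]$ and have mutual distances at least
$L^{-K}\abs{u_n}\ge L^{-K-1}b^{-j}$. It suffices to take $b\ge2L^{K+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For each pair $(d,L)$, apply Proposition~\ref{prop:blocker} to $\Theta_{d,L}$ with
$\eta=\eps2^{-d-L}$. Take $K=L$ if $d=1$, and $K=1$ otherwise. We obtain $H_{d,L}$,
$N=N_{d,L}$, and $\delta=\delta_{d,L}$. Choose $\sigma=\sigma_{d,L}\le1/L$, the reciprocal
of an integer, so that
\begin{equation}\label{eq:sigma}
(2L)^N\omega\bigl((2L)^N\sigma\bigr)\le\delta.
\end{equation}
Put
\[
E=\R\setminus\bigcup_{d\ge1,\ L\ge2}\sigma_{d,L}H_{d,L}.
\]
Each dilate is open and $1$-periodic and has the same density as $H_{d,L}$. Hence $E$ is
closed, $1$-periodic, and $(1-\eps)$-large. The dilates are nonempty and have arbitrarily
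small periods, so $E$ is nowhere dense.

Let $(z_n)_{n\ge0}$ be $\omega$-linear in $\R^d$, with matrix $T$, and let $x\in\R^d$. Since
$T$ is invertible and no $z_n$ vanishes, every sufficiently large $L$ has the following
properties. The eigenvalues of $T$ have absolute values in $[1/L,1-1/L]$, we have
$\lVert T^i\rVert\le L$ for $0\le i\le d$, we have $\abs{z_0}>1/L$, and for all $n$,
\begin{equation}\label{eq:L-bounds}
\abs{z_{n+1}}\ge\abs{z_n}/L,
\qquad
\abs{z_{n+1}-Tz_n}\le L\,\omega(\abs{z_n})\abs{z_n}.
\end{equation}
Fix such an $L$, and let $n_1$ be the first index with $\abs{z_{n_1}}\le\sigma$. Then
$\abs{z_{n_1}}>\sigma/L$. Choose a coordinate projection $\pi$ with
$\abs{\pi(z_{n_1})}=\abs{z_{n_1}}$. By the Cayley--Hamilton theorem,
\[
u_n=\sigma^{-1}\pi(T^nz_{n_1})
\]
satisfies the recurrence given by the characteristic polynomial of $T$. Its initial vector
has norm between $1/L$ and $L$. So it equals $u_n(\theta)$ for some
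$\theta\in\Theta_{d,L}$.

By \eqref{eq:L-bounds}, $\abs{z_{n_1+n}}\le(2L)^n\sigma$. Write
$e_n=\abs{z_{n_1+n}-T^nz_{n_1}}$ and $w=\omega((2L)^N\sigma)$. Then $e_0=0$ and
\[
e_{n+1}\le Le_n+Lw(2L)^n\sigma\qquad(0\le n<N).
\]
Induction and \eqref{eq:sigma} give $e_n\le(2L)^nw\sigma\le\delta\sigma$ for $n\le N$.

Now use the blocking property of $H_{d,L}$ at the base point $\pi(x)/\sigma$. It provides
$n\ge0$ such that
\[
\pi(x+z_{n_1+n+k})\in\sigma H_{d,L}\qquad\text{for all }0\le k<K.
\]
These $K$ consecutive points lie outside $E^d$. As $L\to\infty$ we have $n_1\to\infty$,
and $K=L$ when $d=1$. Both assertions follow.
\end{proof}

\subsection{Sequences with ratios bounded below}

The ratios of such a sequence need not converge. We apply the blocker to a limit of its
rescaled tails.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Discard finitely many terms, and then repeatedly select the first later term which is at
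most half the last selected one. In this way we may assume that
$\gamma\le a_{n+1}/a_n\le1/2$ for some $\gamma>0$. By a diagonal argument there is an
infinite set $I$ of indices such that, for each $n\ge0$, the ratio $a_{i+n}/a_i$ converges
to a limit $\beta_n$ as $i\to\infty$ in $I$. Then $\beta_0=1$ and
$\gamma\le\beta_{n+1}/\beta_n\le1/2$.

For integers $k\ge1$ and $L\ge2$, consider
\[
u_n(t)=t\beta_n^k,\qquad1/L\le\abs t\le L.
\]
This family is $1$-spread. Indeed, for $b\ge2\gamma^{-k}$ and $b^{-j}<1/L$, the first term
of absolute value at most $b^{-j}$ has index $O(j)$ and absolute value at least
$2b^{-j-1}$. Let $H$, $N$, and $\delta$ be given by Proposition~\ref{prop:blocker} with
$\eta=\eps2^{-k-L}$. Choose $i\in I$ so large that
\[
a_i\le1/L,
\qquad
2La_i\le\delta/2,
\qquad
L\abs{(a_{i+n}/a_i)^k-\beta_n^k}\le\delta/2\quad(0\le n\le N).
\]
Choose an integer $J\in[a_i^{-k},2a_i^{-k}]$. Let $E$ be the complement of the union of the
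sets $J^{-1}H$ over all $(k,L)$. It is closed, $1$-periodic, and $(1-\eps)$-large.

Given $f$, write $f(z)=x+cz^k+R(z)$, with $c\ne0$ and $R(z)=O(z^{k+1})$. For all large $L$
we have $1/L\le\abs c\le L/2$ and $\abs{R(z)}\le Lz^{k+1}$ on $[0,1/L]$. With $i$ and $J$
chosen for $(k,L)$, put $t=cJa_i^k$. Then $1/L\le\abs t\le L$, and for $0\le n\le N$,
\[
\abs{Jf(a_{i+n})-Jx-u_n(t)}
\le L\abs{(a_{i+n}/a_i)^k-\beta_n^k}+2La_i\le\delta.
\]
Hence $Jf(a_{i+n})\in H$ for some $n\ge0$, so $f(a_{i+n})\notin E$. Finally, $i\to\infty$
as $L\to\infty$.
\end{proof}

\section{Recurrences, orbits, and sharpness}\label{sec:recurrences}

\subsection{Consequences of the general theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the set $E$ of Theorem~\ref{thm:general} for $\omega(r)=1/\log(e+1/r)$. Note that
$r^\alpha=O(\omega(r))$ near zero for every $\alpha>0$.

\smallskip
\noindent\emph{Part (1).}
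Let $(u_n)$ be a bounded linear recurrence sequence in $E$. For large $n$ it has the form
$\sum_iP_i(n)\lambda_i^n$, with distinct nonzero complex numbers $\lambda_i$ and nonzero
polynomials $P_i$. Boundedness forces $\abs{\lambda_i}\le1$, and forces $P_i$ to be
constant when $\abs{\lambda_i}=1$. Write $u_n=v_n+w_n$, where $v_n$ collects the terms with
$\abs{\lambda_i}=1$. Both parts are real, and $w_n\to0$.

Let $G$ be the closed subgroup of a torus generated by the vector $\lambda$ of these
unimodular roots. Its identity component $G_0$ has finite index $J$, and every tail of
$(\lambda^{Jn})_n$ is dense in $G_0$. For each residue $r$ we have
$v_{Jn+r}=\Phi_r(\lambda^{Jn})$ with $\Phi_r$ continuous. So the set of limit points of
$(u_{Jn+r})_n$ is the connected set $\Phi_r(G_0)$. This set lies in the closed nowhere
dense set $E$, and is therefore a single point $x_r$. Thus
\[
u_{Jn+r}=x_r+w_{Jn+r}\qquad\text{for large }n.
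\]

Suppose that $w'_n=w_{Jn+r}$ is not eventually zero. It satisfies a real recurrence, of
some order $d$, whose roots lie in the punctured open unit disc. The vectors
$z_n=(w'_n,\dots,w'_{n+d-1})$ are then nonzero and form an exact orbit of the invertible
companion matrix. They are $\omega$-linear, yet $(x_r,\dots,x_r)+z_n\in E^d$ for all large
$n$. This contradicts Theorem~\ref{thm:general}. Hence $u_{Jn+r}=x_r$ for all large $n$
and every $r$.

\smallskip
\noindent\emph{Part (2).}
Write $f(z)=f(0)+cz^k(1+O(z))$ with $c\ne0$. For large $n$, the numbers
$z_n=f(q^n)-f(0)$ are nonzero and satisfy
\[
z_{n+1}=q^kz_n+O(\abs{z_n}^{1+1/k}).
\]
Apply Theorem~\ref{thm:general} with $d=1$.

\smallskip
\noindent\emph{Part (3).}
We may assume that $\alpha\le1$. Suppose that the orbit is not eventually constant. Since
$F(x)=x$, the numbers $z_n=y_n-x$ are nonzero for large $n$, and
\[
z_{n+1}=F'(x)z_n+O(\abs{z_n}^{1+\alpha}).
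\]
Convergence forces $\abs{F'(x)}\le1$. If the inequality is strict, a tail of $(z_n)$ is
$\omega$-linear, which is a contradiction.

If $\abs{F'(x)}=1$, then $z'_n=z_{2n}$ satisfies
$z'_{n+1}=z'_n(1+O(\abs{z'_n}^\alpha))$, and so eventually has constant sign. Discard the
earlier terms. For large $j$, let $n_j$ be the first index with
$\abs{z'_{n_j}}\le2^{-j}$. Then
\[
\abs{z'_{n_j}}=2^{-j}\bigl(1+O(2^{-\alpha j})\bigr).
\]
So $(z'_{n_j})_j$ is $\omega$-linear with $T=1/2$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
Intersect the set of Theorem~\ref{thm:main} with $[0,1]$. Sequences in the intersection are
bounded, so part (1) applies to them. For the last assertion, use part (2) with
$f(z)=x+tz$, and note that a sequence with bounded gaps meets every sufficiently long
interval beyond its first term.
\end{proof}

\subsection{Two restrictions which cannot be removed}

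\begin{remark}\label{rem:modulus}
Let $x$ be a density point of a measurable set $E$. Then
$\dist(x+2^{-n},E)=o(2^{-n})$, so there are numbers $z_n=2^{-n}(1+o(1))$ with
$x+z_n\in E$. They satisfy $z_{n+1}=z_n/2+o(\abs{z_n})$. Hence no set of positive measure
satisfies Theorem~\ref{thm:general} for all moduli at once. This is the phenomenon behind
\cite{FLX}.
\end{remark}

The long runs in Theorem~\ref{thm:main}(2) are necessarily rare for typical parameters.

\begin{proposition}\label{prop:density-one}
Let $E\subseteq\R$ be measurable and let $q\in(0,1)$. For almost every
$(x,t)\in E\times\R$, the set $\{n:x+tq^n\in E\}$ has natural density one.
\end{proposition}

\begin{proof}
We may assume that $m(E)<\infty$. Choose a Schwartz function $\psi$ with $\widehat\psi=1$
on $\{\abs\xi\le(1-q)^{-1}\}$. Put
\[
\psi_n(y)=q^{-n}\psi(q^{-n}y),
\qquad
g_n=\mathbf 1_E-\mathbf 1_E*\psi_n,
\qquad
G_n(x,t)=g_n(x+tq^n).
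\]
At every density point $x$ of $E$, we have $\mathbf 1_E*\psi_n(x+tq^n)\to1$ for each $t$.
It is therefore enough to show that the averages of the $G_n$ tend to zero almost
everywhere.

Let $\phi$ be the Fej\'er kernel, which is positive almost everywhere and has
$\widehat\phi$ supported in $[-1,1]$. The functions $G_n$ are bounded in
$L^2(dx\,\phi(t)\,dt)$. For $n<n'$, Plancherel's theorem gives
\[
\langle G_n,G_{n'}\rangle
=\int\widehat{g_n}(\xi)\,\overline{\widehat{g_{n'}}(\xi)}\;
\widehat\phi\bigl(-\xi(q^n-q^{n'})\bigr)\,d\xi=0.
\]
Indeed, $\widehat{g_{n'}}(\xi)\ne0$ implies $\abs\xi>q^{-n'}/(1-q)$, and hence
$\abs\xi(q^n-q^{n'})>1$. By the Rademacher--Menshov theorem, $\sum_nG_n/n$ converges almost
everywhere. Kronecker's lemma completes the proof.
\end{proof}

\section{Entire images of rapidly decreasing sequences}\label{sec:entire}

\subsection{Newton corrections}

Let $(a_n)_{n\ge1}$ and $E$ be as in Theorem~\ref{thm:entire}. By inner regularity, we may
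assume that $E$ is compact. Rescaling the sequence affects neither the hypothesis nor the
conclusion, so we may also assume that, for some $c>0$,
\[
a_1\le\tfrac12,
\qquad
a_{n+1}\le a_n^{1+c}\quad\text{for all }n\ge1.
\]
Put $\rho=2^{-c}$ and $\gamma=\prod_{i\ge1}(1-\rho^i)>0$. Then
\[
\frac{a_n}{a_k}\le\rho^{n-k}\quad(k<n),
\qquad
\prod_{k<n}a_k\ge a_n^{1/c}.
\]
The second inequality follows by summing
$\log(1/a_k)\le(1+c)^{k-n}\log(1/a_n)$ over $k<n$.

Choose an integer $p\ge1$ so large that $pc-1/c\ge1$ and
\begin{equation}\label{eq:choice-p}
\frac3{2\gamma}\sum_{i\ge1}\rho^{pi}\le\frac12,
\qquad
\frac5\gamma\sum_{n\ge1}(p+n)2^na_n^{pc-1/c}\le\frac12.
\end{equation}
This is possible because $a_n\le2^{-(1+c)^{n-1}}$. Define
\[
P_n(z)=z^p\prod_{k<n}(z-a_k).
\]
Then $P_n(a_k)=0$ for $k<n$, and
\begin{equation}\label{eq:newton}
\abs{P_n(a_n)}\ge\gamma a_n^p\prod_{k<n}a_k\ge\gamma a_n^{p+1/c},
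\qquad
\abs{P_n(a_j)}\le a_j^p\prod_{k<n}a_k\quad(j>n).
\end{equation}
In particular,
\begin{equation}\label{eq:newton-ratio}
\abs{\frac{P_n(a_j)}{P_n(a_n)}}\le\gamma^{-1}\rho^{p(j-n)}\qquad(j>n).
\end{equation}

Fix $t>0$, which will be taken small, and put $\kappa=p(1+c)$. Let $\delta_n$ be the number
for which $\delta_n/t$ is an integer power of two and
\[
\tfrac12ta_n^\kappa<\delta_n\le ta_n^\kappa.
\]
The partitions $\mathcal D_n=\{[i\delta_n,(i+1)\delta_n):i\in\Z\}$ are nested. Put
$\mathcal D_0=\{\R\}$. Write $x^{(n)}$ for the left endpoint of the interval of
$\mathcal D_n$ containing $x$.

We define functions $z_n,y_n,c_n:\R\to\R$ recursively. First,
\begin{equation}\label{eq:zn}
z_n(x)=x+ta_n+\sum_{k<n}c_k(x)P_k(a_n).
\end{equation}
This is the position of the $n$th point after the earlier corrections. Say that $x$
\emph{fails at stage $n$} if
\[
\dist\bigl(z_n(x^{(n)}),E\bigr)>3\delta_n.
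\]
If $x$ fails at stage $n$, let $y_n(x)=z_n(x^{(n)})$. Otherwise let $y_n(x)$ be the
leftmost point of $E$ nearest to $z_n(x^{(n)})$. In both cases put
\[
c_n(x)=\frac{y_n(x)-z_n(x)}{P_n(a_n)}.
\]
The function $y_n$ is constant on each interval of $\mathcal D_n$.

\begin{lemma}\label{lem:corrections}
For every $n\ge1$, the function $z_n$ is affine on each interval of $\mathcal D_{n-1}$,
with slope in $[1/2,3/2]$. Moreover, for all $x$,
\begin{equation}\label{eq:cn}
\abs{c_n(x)}\le5\gamma^{-1}t\,a_n^{pc-1/c},
\qquad
\abs{z_n(x)-x-ta_n}\le\tfrac12ta_n^p.
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction on $n$. On an interval of $\mathcal D_{n-1}$, each $y_k$ with $k<n$
is constant, and each $z_k$ with $k<n$ is affine with slope in $[1/2,3/2]$. By
\eqref{eq:zn}, $z_n$ is affine there. By \eqref{eq:newton-ratio} and \eqref{eq:choice-p},
its slope differs from $1$ by at most
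\[
\frac32\sum_{k<n}\gamma^{-1}\rho^{p(n-k)}\le\frac12.
\]
Since $x$ and $x^{(n)}$ belong to the same interval of $\mathcal D_{n-1}$, it follows that
\begin{equation}\label{eq:truncation}
\abs{z_n(x)-z_n(x^{(n)})}\le\tfrac32\delta_n.
\end{equation}
Hence $\abs{y_n(x)-z_n(x)}\le5\delta_n$, and \eqref{eq:newton} gives the bound on $c_n$.
Finally, $\abs{P_k(a_n)}\le a_n^p$ for $k<n$, and $\sum_{k<n}\abs{c_k(x)}\le t/2$ by the
inductive hypothesis and \eqref{eq:choice-p}. This gives the second bound in
\eqref{eq:cn}.
\end{proof}

\subsection{The measure of the failing base points}

The factor $z^p$ in $P_n$ makes the displacement of each point smaller than the preceding
mesh. This controls the distribution of its position.

\begin{lemma}\label{lem:pushforward}
For every $n\ge1$ and every Borel set $V\subseteq\R$,
\[
m\bigl(\{x:z_n(x)\in V\}\bigr)\le6\,m(V).
\]
\end{lemma}

\begin{proof}
For $n=1$, the map is a translation. For $n\ge2$, we have $a_n^p\le a_{n-1}^\kappa$, so
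\eqref{eq:cn} gives
\[
\abs{z_n(x)-x-ta_n}\le\delta_{n-1}.
\]
All preimages of a given point therefore lie in an interval of length $2\delta_{n-1}$,
which meets at most three intervals of $\mathcal D_{n-1}$. On each of these, $z_n$ is
affine with slope at least $1/2$. The bound follows by a change of variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
Suppose that $x\in E$ fails at stage $n$. By \eqref{eq:truncation},
$\dist(z_n(x),E)>\delta_n$. By \eqref{eq:cn}, $\abs{z_n(x)-x}\le2ta_n$. Hence $z_n(x)$
belongs to
\[
V_n=\{y:\delta_n<\dist(y,E)\le2ta_n\}.
\]
These sets have bounded overlap. Indeed, if $j>n$ and $V_n\cap V_j\ne\emptyset$, then
\[
a_n^{(1+c)^{j-n}}\ge a_j>\tfrac14a_n^\kappa\ge a_n^{\kappa+2},
\]
so $(1+c)^{j-n}<\kappa+2$. Each point therefore belongs to at most
\[
J=1+\frac{\log(\kappa+2)}{\log(1+c)}
\]
of the sets $V_n$, and $J$ does not depend on $t$. By Lemma~\ref{lem:pushforward}, the
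points of $E$ which fail at some stage have total measure at most
\[
6\sum_nm(V_n)\le6J\,m\bigl(\{y:0<\dist(y,E)\le t\}\bigr).
\]
Since $E$ is compact, this tends to zero with $t$. Fix $t$ for which it is less than
$m(E)$, and choose $x\in E$ which never fails. Define
\[
f(z)=x+tz+\sum_{n\ge1}c_n(x)P_n(z).
\]

For $R\ge1$ and complex $z$ with $\abs z\le R$, the $n$th term of the series is
$O(a_n(2R)^{p+n})$ by \eqref{eq:cn}. If $(1+c)^{n-1}\ge n\log_2(4R)$, then
$a_n(2R)^{p+n}\le(2R)^p2^{-n}$. The remaining indices satisfy $n=O(\log\log R)$ as
$R\to\infty$. So $f$ is entire and has the stated growth. It is real on $\R$.

On $[-1,1]$ we have $\abs{P_n'}\le(p+n)2^n$. Therefore $f'\ge t/2$ there, by
\eqref{eq:cn} and \eqref{eq:choice-p}. Finally, $P_j(a_n)=0$ for $j>n$, and so
\[
f(a_n)=z_n(x)+c_n(x)P_n(a_n)=y_n(x)\in E\qquad\text{for every }n\ge1.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
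The first assertion follows from Theorem~\ref{thm:main}(3). For the second, apply
Theorem~\ref{thm:entire} to $a_n=2^{-D^n}$. The resulting function $f$ has positive
derivative on an interval $I=(-r,r')$ containing $[0,a_1]$, where $0<r\le r'<1$. It
therefore has a real-analytic inverse on $f(I)$. The map
\[
F(y)=f\bigl(f^{-1}(y)^D\bigr)
\]
sends $f(I)$ into itself and has a superattracting fixed point of local degree $D$ at
$f(0)$. Since $a_{n+1}=a_n^D$, the points $f(a_n)\in E$ form an infinite orbit of $F$
converging to $f(0)$.
\end{proof}

\end{document}
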